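\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\step}[1]{\par\medskip\noindent\underline{\it #1}.\ }

\begin{document}
\title[Periodic Sharp Waves in Any Dimension]
{Periodic Sharp Waves of Porous Media Equations in Any Dimension:
a Necessary and Sufficient Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the porous media equation in $\R^N$ with a spatially periodic reaction
of arbitrary type. We prove that a periodic traveling sharp wave exists in a given
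direction if and only if the support of the solution with Heaviside initial data
advances in that direction at a positive mean speed. The free boundary of every
such wave is a locally Lipschitz graph and obeys Darcy's law almost everywhere
(everywhere if $N=1$). If the steady state behind the wave is positive, then the
normal speed has a positive lower bound, the wave is determined by that state up
to time shifts, and it attracts the corresponding Heaviside solution. No stability
assumption is needed.
\end{abstract}

\maketitle

\section{Introduction}
This paper deals with the porous media equation (PME) with reaction
\begin{equation}\label{E}
u_t=\Delta u^m+F(x,u),\qquad x\in\R^N,
\end{equation}
where $m>1$ and $N\geq1$. \emph{Periodic} will mean $\Z^N$-periodic in $x$.
The standing assumption is
\begin{equation}\label{H}
\left\{\begin{array}{l}
F\in C^2(\R^N\times[0,\infty))\mbox{ is periodic and }F(x,0)\equiv0,\\
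P\in C^2(\R^N)\mbox{ is positive and periodic, and }\Delta P^m+F(x,P)\leq0.
\end{array}\right.\tag{H}
\end{equation}
The function $P$ only serves as an upper bound for the solutions. A typical class is
\begin{equation}\label{class}
F(x,u)=f(x,u)[\kappa(x)-u],\qquad f>0\mbox{ for }u>\theta,\qquad \min\kappa>\theta>0,
\end{equation}
where $P$ can be any constant $\geq\max\kappa$. It contains the \emph{monostable}
case ($f>0$ for $u>0$), the \emph{combustion} case ($f=0$ for $u\leq\theta$), and
bistable and multistable cases.

Fix a unit vector $e$. A \emph{sharp wave} in the direction $e$, with speed $c>0$,
is a bounded solution $U\geq0$, $U\not\equiv0$, on $\R^N\times\R$ which is
nondecreasing in $t$, vanishes when $z:=x\cdot e-ct$ is large, and satisfies
\begin{equation}\label{puls}
U(x+k,\,t+k\cdot e/c)=U(x,t),\qquad k\in\Z^N.
\end{equation}

For $m=1$, periodic traveling waves are positive, and their theory is well developed
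(see \cite{BH,DGM,FZ,GR,W}). For $m>1$, Lou \cite[Theorem 1.1]{Lou} constructed a
sharp wave when $N=1$, $F$ is as in \eqref{class}, and there is a compactly supported
traveling subsolution whose profile does not depend on $x$ (condition (F2) of that
paper). Lou and Lu \cite{LL1} extended the construction to other degenerate diffusions
and proved a Fife--McLeod theorem under further assumptions, among them $F_u<0$ on
$[\min\kappa,\max\kappa]$. Both papers count intersections of solutions, which is
possible only for $N=1$. The hypotheses of both imply that
\begin{equation}\label{I}
\int_0^{\bar u}r^{m-1}\min_xF(x,r)\,dr>0\quad\mbox{for some }\bar u\in(0,\min P],
\end{equation}
a condition that sees only the least favorable points of the medium.

We remove the restriction on the dimension and replace these hypotheses by a
necessary and sufficient one. Let $u$ be the solution of \eqref{E} with initial data
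$P\one_{\{x\cdot e\leq0\}}$, and put
\begin{equation}\label{cstar}
b(t):=\sup\{x\cdot e\mid u(x,t)>0\},\qquad c^*(e):=\lim_{t\to\infty}\frac{b(t)}t .
\end{equation}
The limit exists in $[0,\infty)$ by Lemma \ref{lem:speed}. We write
$V=\frac m{m-1}U^{m-1}$ for the pressure.

\begin{thm}\label{thm:1}
Assume \eqref{H}. A sharp wave $U\leq P$ in the direction $e$ exists if and only if
$c^*(e)>0$. In that case there is one with speed $c^*(e)$, and none is faster.
Every sharp wave $U\leq P$ has the following properties.
\begin{enumerate}[{\rm(i)}]
\item $U(x,t)-p(x)\to0$ uniformly as $z\to-\infty$, for a periodic stationary solution
$p\not\equiv0$, called its {\rm limit state}. If $N=1$, or if $F\geq0$ for small $u$,
then $p>0$.
\item There is a locally Lipschitz function $\tau$ on $\{p>0\}$ such that
$$\{U>0\}=\{(x,t)\mid p(x)>0,\ t>\tau(x)\},$$
and the free boundary $\partial\{U>0\}$ is the graph of $\tau$. In $\{U>0\}$ we have
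$U_t>0$ and $U\in C^{2+\alpha,1+\alpha/2}_{loc}$ for all $\alpha\in(0,1)$. If $p>0$,
the normal speed $1/|\nabla\tau|$ is bounded below by some $\delta^*>0$.
\item If $\tau$ is differentiable at $x_0$, $\nabla\tau(x_0)\neq0$ and $t_0=\tau(x_0)$,
then Darcy's law holds at $(x_0,t_0)$ in the form
$$V(x_0+x,t_0+t)=\frac{(t-\nabla\tau(x_0)\cdot x)_+}{|\nabla\tau(x_0)|^2}+o(|x|+|t|).$$
For a.e.\ $t_0$ this applies to $\mathcal H^{N-1}$-a.e.\ point of $\{\tau=t_0\}$.
\item If $N=1$ and $e=1$, then $\{U>0\}=\{x<B(t)\}$ with $B\in C^1(\R)$ and
$$B'(t)=-V_x(B(t)-0,t)\geq\delta^*,\qquad t\in\R.$$
\end{enumerate}
\end{thm}

Condition \eqref{I} implies $c^*(e)>0$ for all $e$, so Theorem \ref{thm:1} contains
\cite[Theorem 1.1]{Lou}. It is strictly stronger even for $N=1$ and $F$ as in
\eqref{class}. For $N\geq2$ the limit state can have zeros. These facts are proved in
Subsection \ref{sec:disc}.

The second result gives uniqueness and convergence. Nothing is assumed about the
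stability of $0$ or $p$.

\begin{thm}\label{thm:2}
Assume \eqref{H}, and let $U\leq P$ be a sharp wave with limit state $p>0$. Then the
solution $u$ with initial data $p\one_{\{x\cdot e\leq0\}}$ satisfies, for some $a_*\in\R$,
$$\|u(\cdot,t)-U(\cdot,t+a_*)\|_{L^\infty(\R^N)}\to0\quad\mbox{as }t\to\infty.$$
Every sharp wave in the direction $e$ with limit state $p$ is a time shift of $U$.
\end{thm}

In the classical cases the limit state can be identified. Call a stationary solution $p$
\emph{linearly unstable} if
$\int|\nabla\xi|^2<\int \frac{F_u(x,p)}{mp^{m-1}}\xi^2$ for some
$\xi\in C_c^\infty(\{p>0\})$.

\begin{cor}\label{cor}
Assume \eqref{H} and one of the following:
\begin{enumerate}[{\rm(i)}]
\item $F$ is a monostable or combustion reaction of the form \eqref{class}, and $P$ is the
least periodic stationary solution with $P\geq\min\kappa$;
\item $P$ is stationary, $c^*(e)>0$, and all periodic stationary solutions $0\leq p\leq P$
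other than $0$ and $P$ are linearly unstable.
\end{enumerate}
Then, up to time shifts, there is exactly one sharp wave in the direction $e$ with limit
state $P$, and Theorem \ref{thm:2} applies to it.
\end{cor}

Two arguments take the place of the intersection number. The first is a monotone
iteration in Weinberger's space of profiles \cite{W}, in which the profile is slightly
compressed at each step. Such a rescaling was used for bistable semiflows by Fang and
Zhao \cite{FZ}, and we let the time step tend to zero as in \cite{GR}. As in \cite{Lou},
we normalize at the edge of the support. The limit is nontrivial because the support of
a small solution moves slowly. The second argument is a local Bernstein-type estimate
(Lemma \ref{lem:key}), which bounds the speed of a free boundary from below once it has
entered an empty ball. It needs no monotonicity in space. For other results on
Lipschitz continuity and nondegeneracy of multidimensional PME interfaces, see
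\cite{CVW,He,KZ,LWZ}.

We do not claim that $\tau$ is $C^1$ when $N\geq2$. Nor do we extend to $N\geq2$ the
local convergence in \cite[Theorem 1.2]{Lou} for Heaviside data higher than the limit state.

Section 2 collects basic facts and discusses the condition $c^*(e)>0$. Section 3 contains
the a priori estimates, the construction and the proof of Theorem \ref{thm:1}.
Theorem \ref{thm:2} and Corollary \ref{cor} are proved in Section 4.

\section{Preliminaries}

\subsection{Basic Results}
Fix $M>\max P$ and modify $F$ for $u>\max P$ so that $F=0$ for $u\geq M$. Solutions
take values in $[0,M]$, and (sub-, super-)solutions are understood in the sense of
distributions. An \emph{entire} solution is one defined for all $t\in\R$. Put $n:=m-1$.
Where $u>0$, the pressure $v=\frac mnu^n$ solves
\begin{equation}\label{press}
v_t=nv\Delta v+|\nabla v|^2+G(x,v),\qquad G=vg,\qquad g=nF(x,u)/u .
\end{equation}
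Write $v_M:=\frac mnM^n$. Since $G_v-g=F_u-F/u$, there is $K>0$ such that
\begin{equation}\label{K}
|F_u|,\ |g|,\ |G_v|,\ |\nabla_xg|\leq K,\qquad |G_v-g|\leq Kv^\gamma,\qquad
\gamma:=\min\{1,1/n\}.
\end{equation}
We use the following standard facts (see \cite{ACP,DiB,Sacks,Vaz}).
\begin{enumerate}[(1).]
\item \emph{Cauchy problem}. Each measurable $u_0$ with $0\leq u_0\leq M$ generates a unique
solution $S_tu_0$. The comparison principle holds for bounded sub- and supersolutions in
$\R^N$, and in bounded cylinders with ordered data on the parabolic boundary. If $u_0$ has
a positive lower bound near $x$, then $S_tu_0(x)>0$ for all $t>0$.
\item \emph{Regularity}. Nonnegative functions for which $u$ and $u_t-\Delta u^m$ are
uniformly bounded are locally equicontinuous. Hence $S_tu_0$ has a modulus of continuity
depending on $t>0$ but not on $u_0$, and pointwise convergence of initial data implies
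locally uniform convergence for $t>0$. Where $u>0$, Schauder estimates apply, and
$u,u_t,\nabla u\in C^{2+\alpha,1+\alpha/2}_{loc}$.
\item \emph{Kato's inequality}. If $\partial_tu_i,\Delta u_i^m\in L^1_{loc}$ and
$f_i:=\partial_tu_i-\Delta u_i^m$, then
$$\partial_t(u_1-u_2)_+-\Delta(u_1^m-u_2^m)_+\leq\one_{\{u_1>u_2\}}(f_1-f_2).$$
So in this class a minimum of supersolutions is a supersolution, and a maximum of
subsolutions is a subsolution.
\item \emph{Barriers}. Let $\phi$ be smooth, with $\nabla\phi\neq0$ on $\{\phi=0\}$. If $\phi$
is a supersolution (subsolution) of \eqref{press} in $\{\phi>0\}$, then $\phi_+$ is the
pressure of a supersolution (subsolution) of \eqref{E}.
\end{enumerate}
The barrier $\phi=ae^{Kt}(l+a\int_0^te^{K\sigma}d\sigma-x\cdot e)$, truncated at $v_M$, gives
\begin{equation}\label{finite}
v(x,0)\leq a(l-x\cdot e)_+\ \Longrightarrow\
v(x,t)=0\ \mbox{ for }x\cdot e\geq l+a\int_0^te^{K\sigma}d\sigma .
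\end{equation}

\subsection{Profiles and the Speed $c^*(e)$}
Let $\X$ be the set of Borel functions $w(x,s)$ on $\R^N\times\R$ which are nondecreasing
in $s$ and satisfy
$$0\leq w(x,s)\leq P(x),\qquad w(x+k,s+k\cdot e)=w(x,s)\quad(k\in\Z^N).$$
The semigroup $S_t$ acts on $\X$, with $s$ as a parameter. It preserves order and commutes
with the shifts $T_aw(x,s):=w(x,s+a)$. The \emph{edge} of $w$ is
$$r(w):=\sup\{x\cdot e-s\mid w(x,s)>0\},$$
so that $r(T_aw)=r(w)+a$. Put $w_H(x,s):=P(x)\one_{\{x\cdot e\leq s\}}$ and
$\beta(t):=r(S_tw_H)$.

\begin{lem}\label{lem:speed}
{\rm(i)} $r(S_tw)\leq r(w)+\beta(t)$ for $w\in\X$. The limit in \eqref{cstar} exists, and
$$c^*(e)=\lim_{t\to\infty}\beta(t)/t=\inf_{t>0}\beta(t)/t\in[0,\infty).$$

{\rm(ii)} For $h,\eta>0$ there are $\varepsilon,L>0$ such that every $w\in\X$ with
$r(w)\leq0$ and $r(S_hw)\geq\eta$ satisfies $\sup_{[0,1]^N}w(\cdot,L)\geq\varepsilon$.
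\end{lem}

\begin{proof}
(i) The first inequality follows from $w\leq T_{r(w)}w_H$. It shows that $\beta$ is
subadditive. Also $\beta\geq0$, and $\beta$ is locally bounded by \eqref{finite}. So
$\beta(t)/t$ converges to its infimum. For each $s$ there is $k\in\Z^N$ with
$s\leq k\cdot e\leq s+1$, and then $S_tw_H(x,s)\leq S_tw_H(x-k,0)$. Hence
$b\leq\beta\leq b+1$.

(ii) Let $l=\eta/2$, and define $a$, $\varepsilon$ and $L$ by
$a\int_0^he^{K\sigma}d\sigma=\eta/4$, $\frac mn\varepsilon^n=al$ and $L=v_M/a+\sqrt N$.
Suppose that $w(\cdot,L)\leq\varepsilon$ on $[0,1]^N$. By lattice invariance,
$w\leq\varepsilon$ wherever $x\cdot e-s\geq-v_M/a$. So the pressure of $w(\cdot,s)$ is at most
$a(l+s-x\cdot e)_+$, and \eqref{finite} gives $r(S_hw)\leq3\eta/4$.
\end{proof}

\begin{lem}\label{lem:helly}
Let $w_j\in\X$ have a modulus of continuity in $x$ independent of $j$ and $s$. Assume
$r(w_j)\leq0$ and $\max_{[0,1]^N}w_j(\cdot,L)\geq\varepsilon>0$. Then there are $w\in\X$,
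right-continuous in $s$ and with $r(w)$ finite, and a countable set $\Sigma$, such that
along a subsequence
$$w_j(x,s_j)\to w(x,s)\quad\mbox{whenever }x\in\R^N\mbox{ and }s_j\to s\notin\Sigma.$$
\end{lem}

\begin{proof}
Along a subsequence, $w_j(\cdot,s')$ converges locally uniformly for all rational $s'$. Let
$w(x,s)$ be the infimum of these limits over $s'>s$. Let $\Sigma$ consist of the jumps of the
functions $w(x,\cdot)$, $x\in\mathbb Q^N$. By equicontinuity, every $w(x,\cdot)$ is continuous
outside $\Sigma$, and the convergence follows from monotonicity. Lattice invariance and
$r\leq0$ pass to the limit by right-continuity. Finally
$\max_{[0,1]^N}w(\cdot,L)\geq\varepsilon$, so $r(w)>-\infty$.
\end{proof}

\subsection{Discussion of the Condition $c^*(e)>0$}\label{sec:disc}
Write $f_0(u):=\min_xF(x,u)$. Condition (F2) of \cite{Lou} provides $c_0>0$ and a function
$\varphi_0$, positive in $(-l_0,l_0)$ and zero at $\pm l_0$, with $\varphi_0'(l_0)<0$ and
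$$(\varphi_0^m)''+c_0\varphi_0'+f_0(\varphi_0)\geq0.$$
Evaluation at a maximum point gives $\varphi_0\leq\min\kappa$. Multiply the inequality by
$-(\varphi_0^m)'$ and integrate over the maximal interval $(a,l_0)$ on which $\varphi_0'<0$.
This gives \eqref{I} with $\bar u=\varphi_0(a)$. In \cite{LL1}, \eqref{I} is part of
hypothesis (F).

\begin{prop}\label{prop:I}
If \eqref{H} and \eqref{I} hold, then $c^*(e)>0$ for every $e$.
\end{prop}

\begin{proof}
Let $I(u)=\int_0^ur^{m-1}f_0(r)dr$. Replace $\bar u$ by the first point where $I$ reaches some
regular value in $(0,I(\bar u))$. Then $f_0(\bar u)>0$ and $I<I(\bar u)$ on $[0,\bar u)$. For
small $\eta>0$,
$$\pi(u)^2:=2m[I(\bar u)-I(u)]-\eta(\bar u-u)$$
is positive on $[0,\bar u)$ and has a simple zero at $\bar u$. Let $\varphi=\bar u$ on
$(-\infty,0]$, let $(\varphi^m)'=-\pi(\varphi)<0$ until $\varphi$ reaches $0$ at a finite point
$l$, and let $\varphi=0$ afterwards. On $(0,l)$,
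$$(\varphi^m)''+f_0(\varphi)=\frac{\eta|\varphi'|}{2\pi(\varphi)}\geq2c_0|\varphi'|$$
for some $c_0>0$. Moreover, $\varphi^m$ is $C^1$ at $0$ and has a convex corner at $l$. Thus, if
$R>(N-1)m\bar u^{m-1}/c_0$, the functions
\begin{equation}\label{sub}
\varphi(|x-c_0te|-R)\qquad\mbox{and}\qquad\varphi(|x|-R-c_0t)
\end{equation}
are subsolutions for $t>0$. A lattice translate of either one starts below
$P\one_{\{x\cdot e\leq0\}}$. Hence $c^*(e)\geq c_0$.
\end{proof}

\begin{remark}\rm
Condition \eqref{I} is not necessary, even for $N=1$ and $F$ as in \eqref{class}. Let $F_0(u)$
be a combustion reaction with $\kappa=P=1$, and put
$F_\varepsilon=F_0(u)-\zeta_\varepsilon(x)\chi(u)$. Here $0\leq\chi\in C_c^\infty((0,\theta))$
satisfies $\int r^{m-1}\chi\geq\int_0^1r^{m-1}F_0$, and $\zeta_\varepsilon\geq0$ is smooth and
periodic, has maximum $1$, and is supported in $\Z+[0,\varepsilon]$. Then \eqref{I} fails for
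$F_\varepsilon$.

Take $\varphi,c_0,R$ for $F_0$, and let $u_0=\varphi(|x|-R)$, $T=2/c_0$. For the reaction $F_0$
we have $S_Tu_0>u_0(\cdot-1)$ on the support of $u_0(\cdot-1)$. This follows from the second
subsolution in \eqref{sub}, which is strict on its plateau. By equicontinuity and uniqueness,
the solutions for $F_\varepsilon$ converge locally uniformly to that for $F_0$ as
$\varepsilon\to0$. So $S_Tu_0\geq u_0(\cdot-1)$ also for $F_\varepsilon$ with $\varepsilon$ small,
and iteration gives $c^*(1)\geq1/T$.
\end{remark}

\begin{remark}\rm
Let $N\geq2$, $P=1$ and $F=\lambda[\chi(x_2)u(1-u)-(1-\chi(x_2))u]$. Here $0\leq\chi\leq1$ is
smooth and periodic, with $\chi=1$ for $|x_2|\leq\frac14$ and $\chi=0$ for
$|x_2-\frac12|\leq\frac18$. Let $\lambda$ be large. After the scaling
$(x,t)\to(\sqrt\lambda x,\lambda t)$, the first subsolution in \eqref{sub}, built for $u(1-u)$
and $e=e_1$, fits into $\{|x_2|\leq\frac14\}$. So $c^*(e_1)>0$. In $\{|x_2-\frac12|\leq\frac18\}$,
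the function with pressure $\frac{64m}n(x_2-\frac12)^2$ is a supersolution of
$\Delta p^m=\lambda p$ with boundary value $1$. Hence every limit state vanishes on
$\{x_2=\frac12\}$.
\end{remark}

\section{Construction of Periodic Sharp Waves}

\subsection{A Priori Estimates}
In this subsection constants depend only on $m,N,F,M$. For a positive solution $v$ of
\eqref{press}, consider the linearized operator
$$\cL:=\partial_t-nv\Delta-2\nabla v\cdot\nabla-(n\Delta v+G_v).$$
From \eqref{press} and its derivatives,
\begin{equation}\label{Lv}
\cL v_t=0,\qquad \cL\nabla v=v\nabla_xg,\qquad \cL v=2G-vG_v-v_t.
\end{equation}

We begin with an Aronson--B\'enilan estimate \cite{AB}, written in the Li--Yau quantities used
in \cite{LNVV}. Unlike the one-dimensional version in \cite{LL2}, it needs no bound on $G_{vv}$,
which is in general unbounded when $m>2$.

\begin{lem}\label{lem:AB}
There is $A>0$ such that the pressure of every entire solution satisfies $\Delta v\geq-A$ in
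distributions, and
\begin{equation}\label{AB}
v_t+Av\geq|\nabla v|^2+v\quad\mbox{in }\{v>0\}.
\end{equation}
\end{lem}

\begin{proof}
First let $v$ be a positive solution. Put $\cP:=\partial_t-nv\Delta-2m\nabla v\cdot\nabla$,
$y:=|\nabla v|^2/v$ and $\zeta:=v_t/v$. Then $n\Delta v=\zeta-y-g$, so each assertion amounts to
an upper bound for $y-\zeta$. We have $\cL(v\phi)=\phi\cL v+v\cP\phi$ and
$$\cL|\nabla v|^2=2v\nabla v\cdot\nabla_xg+(n\Delta v+G_v)|\nabla v|^2-2nv|D^2v|^2.$$
With \eqref{Lv}, these identities give
\begin{align*}
\cP(y-\zeta)&\leq-(y-\zeta)^2+(G_v-2g)(y-\zeta)+(G_v-g)y+2\nabla v\cdot\nabla_xg,\\
\cP v^\gamma&=\gamma v^\gamma[g-(m+n\gamma)y].
\end{align*}
By \eqref{K} and $|\nabla v|\leq1+vy$, the last two terms of the first line are at most
$C+Cv^\gamma y$. So, for a large constant $A_0$, the function $Q:=y-\zeta+A_0v^\gamma$ satisfies
\begin{equation}\label{Q}
\cP Q\leq-\tfrac12Q^2+C_1.
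\end{equation}

Now let $u$ be entire, and consider the solution with data $\max\{u(\cdot,t_0),\varepsilon\}$ at
time $t_0$. It is at least $\varepsilon e^{-K(t-t_0)}$, so $Q$ and the coefficients of $\cP$ are
bounded on compact time intervals in $(t_0,\infty)$. The maximum principle gives
$Q\leq2/(t-t_0)+\sqrt{2C_1}$. Take $t_0=t-1$ and let $\varepsilon\to0$.
\end{proof}

We record two consequences for entire solutions. First, $e^{At/n}u(x,t)$ is continuous and
nondecreasing in $t$, and $C^1$ where positive. It is therefore absolutely continuous in $t$, and
$u_t,\Delta u^m\in L^1_{loc}$. Second, along a segment with velocity $\xi$ we have
$\frac d{dt}v\geq-Av-|\xi|^2/4$ as long as $v>0$. Hence
\begin{equation}\label{HL}
v(x',t')=0,\ t<t'\ \Longrightarrow\ v(x,t)\leq e^{A(t'-t)}\frac{|x-x'|^2}{4(t'-t)}.
\end{equation}

The next lemma is the source of the lower bound for the speed of the free boundary.

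\begin{lem}\label{lem:key}
After enlarging $A$, there is $\lambda>0$ with the following property. If an entire solution
vanishes on $B_1(x_0)\times\{t_1\}$, then
$$v_t+Av\geq e^{-\lambda(t-t_1)}(1-|x-x_0|^2)\,|\nabla v|
\quad\mbox{in }\{v>0\}\cap\big(B_1(x_0)\times(t_1,\infty)\big).$$
\end{lem}

\begin{proof}
Let $\Lambda_\eta$ be smooth and convex, equal to $2\eta$ on $[0,\eta]$ and to the identity on
$[3\eta,\infty)$. The function $\Lambda_\eta(v(\cdot,t_1))$ lies in $C^{2+\alpha}(\R^N)$, is at
least $2\eta$, is constant in $B_1(x_0)$, and has Laplacian at least $-A$. The solution with this
pressure at time $t_1$ is positive and classical up to $t_1$. By \eqref{Q} it satisfies \eqref{AB}
for all $t\geq t_1$, with a larger constant independent of $\eta$. From now on $A$ is this constant.
It suffices to prove the estimate for this solution, again denoted by $v$, and then let $\eta\to0$.

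Put
$$\rho:=e^{-\lambda(t-t_1)}(1-|x-x_0|^2),\qquad J:=|\nabla v|,\qquad Z:=\rho J-v_t-Av.$$
On the parabolic boundary of the cylinder $\rho J=0$, so $Z<0$ there. Suppose that $Z$ has a first
zero. At that point \eqref{AB} gives $\rho J\geq J^2+v$. Using also \eqref{press}, we obtain
\begin{equation}\label{small}
0<J\leq\rho\leq1,\qquad v\leq\rho^2,\qquad J^2+v+|v_t|+|v\Delta v|\leq C\rho J,
\end{equation}
with $C$ independent of $\lambda$. In particular $Z$ is $C^{2,1}$ near the point, and $\cL Z\geq0$
at the point.

Choose coordinates in which $\nabla v=Je_1$ at that point, and let
$$E:=|D^2v|^2-|\nabla J|^2=\sum_{i\geq2}\sum_{j\geq1}v_{ij}^2.$$
By \eqref{Lv}, $\cL J\leq Kv-nvE/J$. Since
$\nabla J-(\Delta v)e_1=(-\sum_{i\geq2}v_{ii},v_{21},\dots,v_{N1})$, we also have
$$|\nabla J|\leq|\Delta v|+\sqrt{NE}.$$
(This is an infinitesimal form of the idea behind Caffarelli's sup-convolutions with variable
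radius \cite{C}.) Now \eqref{Lv}, \eqref{small}, $|\nabla\rho|\leq2$ and $|\Delta\rho|\leq2N$ give
\begin{align*}
\cL Z&=\rho\,\cL J+J(\rho_t-nv\Delta\rho-2\nabla v\cdot\nabla\rho)
-2nv\nabla\rho\cdot\nabla J-A\,\cL v\\
&\leq(C-\lambda)\rho J+nv\big(4\sqrt{NE}-\rho E/J\big)\\
&\leq(C-\lambda)\rho J+4nNvJ/\rho\ \leq\ (C+4nN-\lambda)\rho J.
\end{align*}
For large $\lambda$ this is negative, a contradiction.
\end{proof}

\subsection{Renormalization}\label{sec:ren}
Assume $c^*:=c^*(e)>0$. We construct a sharp wave with speed $c^*$. For $\alpha\in[\frac12,1)$
define the compression
$$D_\alpha w(x,s):=w\Big(x,\ x\cdot e-\frac{x\cdot e-s}\alpha\Big).$$
It maps $\X$ into itself, preserves order, and satisfies $r(D_\alpha w)=\alpha r(w)$ and
$D_\alpha T_a=T_{\alpha a}D_\alpha$. If $r(w)$ is finite, then
\begin{equation}\label{DT}
D_\alpha w\geq T_{-(1-\alpha)r(w)}w.
\end{equation}
Indeed, for $x\cdot e-s\leq\alpha r(w)$ this is monotonicity in $s$, and otherwise the right side
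vanishes.

\step{Step 1. A monotone iteration}
Fix a time step $h>0$. Put $R:=\beta(h)/(1-\alpha)$ and
$$w_0:=T_Rw_H,\qquad w_{j+1}:=S_hD_\alpha w_j,\qquad r_j:=r(w_j).$$
Since $r_1\leq\alpha R+\beta(h)=R$, we have $w_1\leq w_0$. So $w_j$ and $r_j$ are nonincreasing in
$j$. By \eqref{DT} and induction, every $r_j$ is finite and
$$w_j\geq T_{R-(1-\alpha)(r_0+\dots+r_{j-1})}S_{jh}w_H.$$
Taking edges and using $\beta(jh)\geq c^*jh$, we get
$$R\geq r_j\geq R-(1-\alpha)(r_0+\dots+r_{j-1})+c^*jh.$$
Divide by $j$. It follows that $r_\infty:=\lim r_j$ is finite and
\begin{equation}\label{dalpha}
c^*h\leq d_\alpha:=(1-\alpha)r_\infty\leq\beta(h).
\end{equation}
The pointwise limit $w^\alpha:=T_{-r_\infty}\lim_jw_j\in\X$ satisfies
\begin{equation}\label{fix}
S_hD_\alpha w^\alpha=T_{d_\alpha}w^\alpha,\qquad r(w^\alpha)\leq0.
\end{equation}

\step{Step 2. The limit is nontrivial, uniformly in $\alpha$}
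The profile $\tilde w_j:=D_\alpha T_{-r_j}w_j$ has edge $0$, and
$r(S_h\tilde w_j)=r_{j+1}-\alpha r_j\to d_\alpha\geq c^*h$. Take $\varepsilon,L$ from
Lemma \ref{lem:speed}(ii) with $\eta=c^*h/2$, and put $L':=2L+\sqrt N$. For large $j$,
$$\varepsilon\leq\sup_{[0,1]^N}\tilde w_j(\cdot,L)\leq\sup_{[0,1]^N}T_{-r_j}w_j(\cdot,L')
\leq\sup_{[0,1]^N}T_{-r_\infty}w_j(\cdot,L').$$
For $j\geq1$ the $w_j$ have a modulus of continuity in $x$ that depends only on $h$. So $w^\alpha$
has the same modulus, and $\max_{[0,1]^N}w^\alpha(\cdot,L')\geq\varepsilon$. Neither $\varepsilon$
nor $L'$ depends on $\alpha$.

\step{Step 3. Removing the compression}
Apply Lemma \ref{lem:helly} along a sequence $\alpha\to1$ for which $d_\alpha\to d\geq c^*h$. We
obtain $w\in\X$ with finite edge. For $s,s+d\notin\Sigma$ we can pass to the limit in \eqref{fix},
which gives $S_hw(\cdot,s)=w(\cdot,s+d)$. By right-continuity this holds for all $s$. Hence
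$$jd=r(S_{jh}w)-r(w)\leq\beta(jh)\quad\mbox{for all }j,$$
and so $d=c^*h$. After a shift we have found $w^{(h)}\in\X$ with
$$S_hw^{(h)}=T_{c^*h}w^{(h)},\qquad r(w^{(h)})=0.$$

\step{Step 4. Removing the time step}
For $h=2^{-j}$ we have $S_1w^{(h)}=T_{c^*}w^{(h)}$. So these profiles are equicontinuous in $x$, and
Lemma \ref{lem:speed}(ii) applies to all of them with time $1$ and $\eta=c^*$.
Lemma \ref{lem:helly} gives $w\in\X$ with finite edge and $S_tw=T_{c^*t}w$ for dyadic $t>0$.
Approximating from the right, we get this identity for all $t>0$. Therefore
$$U(x,t):=w(x,c^*t)$$
is an entire solution. Since $w\in\X$ and $r(w)$ is finite, $U$ is a sharp wave with speed $c^*$,
and $U\leq P$.

\subsection{The Free Boundary, Proof of Theorem \ref{thm:1}}\label{sec:fb}
Let $U\leq P$ be any sharp wave, with speed $c$, shifted in time so that $U=0$ for $z\geq0$. Then
$U(\cdot,0)\leq P\one_{\{x\cdot e\leq0\}}$, and comparison together with \eqref{puls} gives
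$c\leq c^*(e)$. With Subsection \ref{sec:ren}, this proves the existence statements. It remains to
prove (i)--(iv).

\step{Step 1. The limit state and the positivity set}
The monotone limit $p(x):=\lim_{t\to\infty}U(x,t)$ is locally uniform and is a stationary solution.
By \eqref{puls} it is periodic, and $U-p\to0$ uniformly as $z\to-\infty$. If $F\geq0$ for small $u$,
then $p^m$ is superharmonic near its zeros, and so $p>0$.

Let $\mathcal C$ be a component of $\{U(\cdot,t_0)>0\}$. We claim that $x\cdot e$ is unbounded below
on $\mathcal C$. If $\Lambda$ is smooth, convex and zero near $0$, then
$$\partial_t\int_0^U\Lambda'(\sigma^m)\,d\sigma-\Delta\Lambda(U^m)\leq\Lambda'(U^m)F(x,U).$$
For $t<t_0$ all terms vanish near $\partial\mathcal C$. Multiply by $\one_{\mathcal C}$ and let
$\Lambda'\nearrow1$ on $(0,\infty)$. This shows that $U\one_{\mathcal C}$ is a subsolution for
$t<t_0$. If $x\cdot e$ were bounded below on $\mathcal C$, this subsolution would vanish for very
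negative $t$, and hence up to $t_0$. This proves the claim.

If $N=1$, the claim shows that $\{U(\cdot,t)>0\}$ is a half-line, so $p>0$ by periodicity. This
completes (i). In any dimension it shows that
\begin{equation}\label{conn}
\{U(\cdot,t)>0\}\mbox{ is connected for every }t,\mbox{ if }p>0.
\end{equation}

\step{Step 2. Proof of {\rm(ii)}}
For $p(x)>0$ put $\tau(x):=\inf\{t\mid U(x,t)>0\}\geq x\cdot e/c$. This function is upper
semicontinuous, hence locally bounded, and $U(x,t)>0$ exactly when $t>\tau(x)$. If $U_t(x,t)=0$ at
such a point, the strong maximum principle gives $U_t(x,\cdot)=0$ on $(\tau(x),t)$. This contradicts
$U(x,\tau(x))=0$, so $U_t>0$.

Apply Lemma \ref{lem:key} with $x_0=x$ and $t_1=(x\cdot e-1)/c$. It gives
$$V_t+AV\geq e^{\lambda(z-1)/c}\,|\nabla V|\quad\mbox{in }\{V>0\}.$$
In a bounded region the exponential is at least some $\delta>0$. There $e^{At}V$ is nondecreasing
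along every segment which starts in $\{V>0\}$ and has speed at most $\delta$. Hence
$\tau(x')\leq\tau(x)+|x-x'|/\delta$ locally. Likewise, if $(x,t)$ is in the closure of $\{U>0\}$, then
$U(x,t')>0$ for all $t'>t$. So the free boundary is the graph of $\tau$. If $p>0$, then
$\tau-x\cdot e/c$ is periodic, and $\tau$ is globally Lipschitz. We denote its Lipschitz constant by
$1/\delta^*$.

\step{Step 3. Proof of {\rm(iii)}}
The last assertion is the coarea formula, applied to the set where $\tau$ is not differentiable or
$\nabla\tau=0$. For the expansion, choose coordinates $x=(x_1,x')$ with $\nabla\tau(x_0)=qe_1$, $q>0$.
Put
$$V_r(x,t):=\frac qr\,V(x_0+rx,\,t_0+qrt),\qquad d:=t-x_1.$$
We must show that $V_r\to d_+$ locally uniformly as $r\to0$. The function $V_r$ solves \eqref{press}
with a reaction bounded by $KqrV_r$. On a given compact set, for any $\eta>0$ and all small $r$,
\begin{equation}\label{flat}
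V_r=0\ \mbox{ where }d\leq-\eta/2,\qquad V_r>0\ \mbox{ where }d\geq\eta/2.
\end{equation}
Use the rescaled form of \eqref{HL} along the segment with velocity $2e_1$ and duration $d_++\eta$. It
gives $\limsup V_r\leq d_+$ locally uniformly. So the $V_r$ are precompact, and each limit
$V_\infty\leq d_+$ is the pressure of a solution of the PME without reaction.

Suppose that $V_\infty<d$ at some point. The function $d$ solves the same equation in the convex set
$\{d>0\}$, and $V_\infty$ is classical near any contact point in this set. By the strong maximum
principle, $V_\infty<d$ in $\{d>0\}$ at all later times. After a translation along the plane $\{d=0\}$,
we may assume this for $t\geq0$.

Let $\varepsilon:=1/(112nN)$. In the cylinder
$$\mathcal Q:=\{-1<x_1<16,\ \varepsilon|x'|^2<3\}\times(0,12]$$
consider
$$\phi:=d+\eta\psi,\qquad\psi:=2-d-t/4+\varepsilon|x'|^2.$$
For small $\eta>0$ we have $\phi\leq14$ and
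$$\phi_t-|\nabla\phi|^2-n\phi\Delta\phi\geq\tfrac34\eta-28nN\varepsilon\eta-O(\eta^2)\geq\eta/4.$$
So $\phi_+$ is a supersolution of the equation for $V_r$ when $r$ is small. On the part of the parabolic
boundary where $d\geq1$, we have $V_\infty<\phi$ if $\eta$ is small, by compactness. On the part where
$d\leq1$, we have $\psi\geq1$ and thus $\phi\geq d+\eta$. With \eqref{flat}, this gives $V_r\leq\phi_+$ on
the parabolic boundary for small $r$, and hence in $\mathcal Q$. But $\phi<0$ at the point $x'=0$, $t=12$,
$d=\eta/2$. This contradicts \eqref{flat}, so $V_\infty=d_+$.

\step{Step 4. Proof of {\rm(iv)}}
We follow the semiconvexity approach of Caffarelli and Friedman \cite{CF}. By Step 1,
$\{U>0\}=\{x<B(t)\}$. Since $V$ is bounded and $V_{xx}\geq-A$, the derivative $V_x$ is bounded,
$\mu(t):=-V_x(B(t)-0,t)$ exists, and
\begin{equation}\label{par}
V(x,t)\geq\mu(t)(B(t)-x)-\tfrac A2(B(t)-x)^2,\qquad x\leq B(t).
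\end{equation}
By \eqref{finite}, $B$ is Lipschitz, and its inverse is $\tau$. So (ii) and (iii) give
$B'=\mu\geq\delta^*$ wherever $B$ is differentiable.

Let $t_0$ be such a time. Put $a(t):=\mu(t_0)e^{-(mA+K)(t-t_0)}$, $d:=B(t_0)+\int_{t_0}^ta-x$ and
$\phi:=ad-\frac A2d^2$. In $\{\phi>0\}$,
$$\phi_t-n\phi\phi_{xx}-\phi_x^2+K\phi=a'd+Ad(a-Ad)+(nA+K)\phi\leq0.$$
By \eqref{par} and comparison, $V\geq\phi_+$ for $t\geq t_0$. Hence
$$B(t_0+h)\geq B(t_0)+hB'(t_0)-Ch^2\quad\mbox{for all }h>0,$$
with $C$ independent of $t_0$. This says that the slope of a chord of $B(t)+Ct^2$ is nondecreasing in its
left endpoint. So $B(t)+Ct^2$ is convex.

Now let $t_0$ be arbitrary, and let $\ell:=B'(t_0-0)\geq\delta^*$. Letting $t\searrow t_0$ in \eqref{par}
through points of differentiability, we get
$$\ell\leq B'(t_0+0)\leq\mu(t_0).$$
The functions $r^{-1}V(B(t_0)+rx,t_0+rt)$ are locally uniformly bounded. Let $V_\infty$ be a limit as
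$r\to0$. By \eqref{par}, $V_\infty\geq\ell(\ell t-x)$ in $\{x<\ell t,\ t<0\}$. By \eqref{HL} with velocity
$2\ell$, the opposite inequality holds in $\{2\ell t<x<\ell t\}$. The strong maximum principle gives
equality throughout $\{x<\ell t,\ t<0\}$. Since $V_\infty(x,0)=\mu(t_0)(-x)_+$, we conclude that
$\mu(t_0)=\ell$. Thus $B$ is differentiable everywhere and $B'=\mu$. Being semiconvex, $B$ is $C^1$.
This completes the proof of Theorem \ref{thm:1}. \qed

\section{$L^\infty$ Convergence and Uniqueness}

We combine barriers of Fife--McLeod type \cite{FM} with a sliding argument (cf.\ \cite{BH}). The positivity
of the speed takes the place of the usual stability assumptions, both near $p$ and near $0$.

\medskip\noindent{\it Proof of Theorem \ref{thm:2}}.
Shift time so that $U=0$ for $z\geq0$. Then $U\leq u\leq p$. Write $W:=U^m$ and $U_a:=U(\cdot,\cdot+a)$.

\step{Step 1. A weight behind the front}
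Let $q:=F_u(x,p)/(mp^{m-1})$. On a given compact set and for large $t$, the function $Y:=p^m-W(\cdot,t)$
is positive and smooth, and
$$\Delta Y+q^tY=-U_t\leq0,\qquad q^t:=\frac{F(x,p)-F(x,U)}Y.$$
Multiply by $\xi^2/Y$, integrate, and let $t\to\infty$. Since $q^t\to q$, we obtain
\begin{equation}\label{stable}
\int q\xi^2\leq\int|\nabla\xi|^2,\qquad\xi\in C_c^\infty(\{p>0\}).
\end{equation}
This argument is valid also when $p$ has zeros.

Let $\varphi>0$ be the periodic principal eigenfunction, $\Delta\varphi+q\varphi=\mu\varphi$. Testing
\eqref{stable} with $\varphi(x)\xi(x/R)$ and letting $R\to\infty$ gives $\mu\leq0$. Let $\chi$ be a
periodic solution of ${\rm div}(\varphi^2(e+\nabla\chi))=0$. For $\nu>0$, the function
$\Psi:=\varphi e^{-\nu(z+\chi)}$ satisfies \eqref{puls} and
$$\Psi_t=\nu c\Psi,\qquad\Delta\Psi+q\Psi=(\mu+\nu^2|e+\nabla\chi|^2)\Psi\leq C\nu^2\Psi.$$

Put $\cN[w]:=(w^{1/m})_t-\Delta w-F(x,w^{1/m})$. For positive $C^{2,1}$ functions $w_1,w_2$,
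\begin{equation}\label{lin}
\cN[w_1]-\cN[w_2]=(\tilde d\,\partial_t-\Delta-\tilde q)(w_1-w_2).
\end{equation}
Here $\tilde d=\frac1mw_1^{1/m-1}$, and $\tilde q$ is the difference quotient between $w_1$ and $w_2$ of
$w\mapsto F(x,w^{1/m})-\frac1mw^{1/m-1}\partial_tw_2$. Fix $\nu$ small, put $\sigma:=\nu c/4$, and then fix
$\varepsilon_0\in(0,\frac12\min p^m)$ small. Then
\begin{equation}\label{star}
\tilde d\,(\tfrac12\Psi_t-\sigma\Psi)-\Delta\Psi-\tilde q\Psi>0
\quad\mbox{if }|w_1-p^m|,\,|w_2-p^m|,\,|\partial_tw_2|\leq2\varepsilon_0.
\end{equation}
By Theorem \ref{thm:1}(i) and interior estimates, there is $R_0>0$ such that $p^m-W\leq\varepsilon_0$ and
$W_t\leq\varepsilon_0$ for $z\leq-R_0$. Let $\hat\Psi:=\zeta(z)\Psi$, where $\zeta$ is a smooth cutoff equal
to $1$ for $z\leq-R_0-1$ and to $0$ for $z\geq-R_0$.

\step{Step 2. Barriers}
For $t\geq t_0\geq0$ define
$$w^\pm(x,t):=W(x,t^\pm)\pm\delta e^{-\sigma(t-t_0)}\hat\Psi(x,t^\pm),\qquad
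t^\pm:=t+a\pm C_0\delta(1-e^{-\sigma(t-t_0)}).$$
\emph{Claim. Given $\bar a\geq0$, there are $C_0,\delta_0>0$ such that the following holds for
$0<\delta\leq\delta_0$. If $u^m\leq w^+$ at time $t_0$, then this is true for all $t\geq t_0$. If
$a\leq\bar a$, the same holds for the inequality $u^m\geq w^-$.}

We require $C_0\delta_0\sigma\leq\frac12$, so that $dt^\pm/dt\in[\frac12,\frac32]$. Put
$\tilde z:=x\cdot e-ct^\pm$ and $R_1:=R_0+1+c\bar a$. We have
$$\pm\cN[W(x,t^\pm)]=C_0\delta\sigma e^{-\sigma(t-t_0)}U_t(x,t^\pm)\geq0.$$
This gives $\pm\cN[w^\pm]\geq0$ for $\tilde z\geq-R_0$. For $-R_1\leq\tilde z\leq-R_0$, the function $U_t$
has a positive lower bound, by \eqref{puls}. There the term containing $\hat\Psi$ changes $\cN$ by at most
$C\delta e^{-\sigma(t-t_0)}$ when $\delta$ is small, with $C$ independent of $C_0$. So the same inequality
holds if $C_0$ is large and $\delta_0$ is small.

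Finally let $\tilde z\leq-R_1$. For $w^+$, \eqref{lin} and \eqref{star} give the inequality near every point
where $w^+\leq p^m$. For $w^-$ we have $z\leq-R_0$, so they give it near every point where $w^-\geq W$. Thus
$\min\{w^+,p^m\}^{1/m}$ is a supersolution and $\max\{w^-,W\}^{1/m}$ is a subsolution. The claim follows
by comparison.

\step{Step 3. Sliding}
Let $\Omega$ be the set of locally uniform limits of $u(x+k_j,t+k_j\cdot e/c)$, where $k_j\in\Z^N$ and
$k_j\cdot e\to\infty$. It is a nonempty compact set of entire solutions, invariant under the translations in
\eqref{puls}. For $t_0=0$, $\delta=\delta_0$ and large $a$, we have $w^+(x,0)\geq p^m(x)$ when
$x\cdot e\leq0$. By Step 2, $u$ vanishes for large $z$, uniformly in $t$, and
$U\leq\omega\leq U_{a+C_0\delta_0}$ for all $\omega\in\Omega$.

Let $a_*\geq0$ be the least number such that $\omega\leq U_{a_*}$ for all $\omega\in\Omega$. We show that
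\begin{equation}\label{touch}
\omega(x_0,t_0)=U_{a_*}(x_0,t_0)>0\quad\mbox{for some }\omega\in\Omega\mbox{ and some }(x_0,t_0).
\end{equation}
Suppose not. Then $a_*>0$. Let $x'$ be the component of $x$ orthogonal to $e$, and put
$$\psi:=e^{\lambda z}(1+|x'|^2)^{-N/2},\qquad\lambda:=(K+2)/c.$$
Choose $\varepsilon>0$ so small that $m\varepsilon^n|\Delta\psi|\leq\psi$ and $U\geq\varepsilon$ on
$\{z=-R_0\}$. The set
$$\mathcal K:=\{z\geq-R_0,\ U_{a_*}\geq\varepsilon\}$$
is compact modulo the translations in \eqref{puls}. So $U_{a_*}-\omega$ has a positive lower bound on
$\mathcal K$, uniformly in $\omega\in\Omega$. Hence there is $a\in(0,a_*)$ such that $\omega<U_a$ on
$\mathcal K$ for all $\omega\in\Omega$.

In $\{z\leq-R_0\}$, the bounded function $Y:=\omega^m-U_a^m$ solves $\tilde dY_t-\Delta Y-\tilde qY=0$, and it
is negative on the boundary. By \eqref{star}, $e^{-\sigma t}\Psi$ is a supersolution, and $\Psi$ has a
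positive lower bound in this region. The maximum principle for the quotient gives
$Y\leq Ce^{-\sigma(t-t')}\Psi$ for all $t'<t$, with $C$ independent of $t'$. So $Y\leq0$.

Therefore $Z:=(\omega-U_a)_+$ is supported in the strip $-R_0\leq z\leq ca_*$, and $\omega<\varepsilon$
wherever $Z>0$. In particular $(\omega^m-U_a^m)_+\leq m\varepsilon^nZ$. Kato's inequality gives
$$\frac d{dt}\int Z\psi\,dx\leq\int Z\big(\psi_t+m\varepsilon^n|\Delta\psi|+K\psi\big)dx\leq-\int Z\psi\,dx.$$
The integral is bounded for $t\in\R$, so it is zero. Thus $\omega\leq U_a$ for all $\omega\in\Omega$, contrary
to the definition of $a_*$. This proves \eqref{touch}.

By the strong maximum principle and \eqref{conn}, \eqref{touch} implies
$\omega(\cdot,t_0)\equiv U_{a_*}(\cdot,t_0)$. So there are $k_j\in\Z^N$ with $t_j:=t_0+k_j\cdot e/c\to\infty$ and
\begin{equation}\label{seq}
u_j:=u(\cdot+k_j,t_j)\to U_{a_*}(\cdot,t_0)\quad\mbox{locally uniformly.}
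\end{equation}

\step{Step 4. Convergence and uniqueness}
Fix $a<a'<a_*$ and a small $\delta>0$. We claim that, for large $j$,
\begin{equation}\label{low}
u_j^m\geq(W-\delta\hat\Psi)(\cdot,t_0+a)\quad\mbox{in }\R^N.
\end{equation}
The right side is nonpositive outside a strip $|x\cdot e|\leq L$. Write a point of the strip as $x=y+k$ with
$y\in[0,1]^N$ and $k\in\Z^N$. The group $\Z^N\cdot e$ is discrete or dense. In both cases a fixed finite subset
of $\Z^N$ contains, for each such $k$, some $k'$ with $0\leq(k'-k)\cdot e\leq c(a_*-a')$. By comparison,
$u(\cdot+k,t)\geq u(\cdot+k',t)$. Hence, by \eqref{seq} and \eqref{puls}, uniformly in the strip,
$$u_j(x)\geq u_j(y+k')\geq U_{a_*}(y+k',t_0)-o(1)\geq U_{a'}(x,t_0)-o(1).$$
By Theorem \ref{thm:1}(ii) and \eqref{puls}, $U_{a'}-U_a$ has a positive lower bound on the closure of
$\{U_a>0\}$ when $z$ is bounded. This proves \eqref{low}.

Apply Step 2 from time $t_j$, with $\bar a=a_*$. It gives $\omega\geq U_{a-C_0\delta}$ for all
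$\omega\in\Omega$. Letting $\delta\to0$ and $a\to a_*$, we find $\Omega=\{U_{a_*}\}$. So $u-U_{a_*}\to0$ as
$t\to\infty$, uniformly for bounded $z$. For large $z$ both functions vanish. For very negative $z$ both lie
between $U$ and $p$, which are close to each other. This proves the uniform convergence.

Let $\tilde U$ be another sharp wave with limit state $p$. The same solution $u$ converges to shifts of both
waves. So, after a shift, $\|U(\cdot,t)-\tilde U(\cdot,t)\|_{L^\infty}\to0$. This forces the speeds to agree,
and then \eqref{puls} gives $U\equiv\tilde U$. \qed

\medskip\noindent{\it Proof of Corollary \ref{cor}}.
In case (i), $P$ is the increasing limit of the solution starting from the constant $\min\kappa$, and \eqref{I}
holds with $\bar u=\min\kappa$. So $c^*(e)>0$ in both cases, and there is a sharp wave $U$ with limit state
$p\leq P$. By Theorem \ref{thm:2} it suffices to show that $p=P$. In case (ii) this follows from
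\eqref{stable}.

In case (i), suppose that $\min p<\min\kappa$. Then $p^m$ is superharmonic near its minimum points, so $p$ is a
positive constant with $F(\cdot,p)\equiv0$. This is possible only in the combustion case, with $p\leq\theta$.
Then $U$ solves the PME without reaction, and \eqref{finite} holds with $K=0$ and $l=v_M/a$, for every $a>0$.
Hence $c\leq a$ for every $a>0$, a contradiction. So $p\geq\min\kappa$, and $p=P$ by minimality. \qed

\end{document}
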